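\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,tikz}
\usepackage[body={16cm,23cm},centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}

\title[Optimal toughening]{Optimal toughening in the homogenization\\ of brittle composites with soft inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.}
We determine how much the irreversibility of cracks can toughen a periodic composite with soft inclusions
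whose phases both have toughness one. Under two successive loads the optimal value is $2$, while the known
example gives $1/2+1/\sqrt2$. Under $N$ loads it is $N$. Along time-continuous quasistatic evolutions the
energy grows at most like twice the logarithm of the load. This bound is sharp too, so the effective
toughness can be arbitrarily large.
\end{minipage}
\end{center}
\bigskip

\section{Introduction}

\noindent
A crack that has been led onto a tortuous path may be more expensive to complete than a straight one.
We ask how large this effect can be in the variational theory of brittle fracture \cite{FM}. The material
consists of a stiff matrix and of periodic inclusions whose size and elastic modulus are both of order $\e$.
The toughness of both phases is one.

Barchiesi, Lazzaroni and Zeppieri \cite{BLZ} discovered that the inclusions can bridge the faces of a crack,
so that the $\Gamma$-limit of the energies $F_\e$ is cohesive (see \cite{PSZ} for a related high-contrast model).
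Its surface density never exceeds one, because a straight crack is always available.
Barchiesi \cite{B} then showed that irreversibility changes the picture. For a chessboard-like arrangement of
inclusions, a small load produces a zig-zag crack. If this crack has to be kept under a second, large load, the
energy per unit length is at least $1/2+1/\sqrt2$, up to an arbitrarily small error. To our knowledge this is
the best result for the model. It concerns two loads, and it does not follow an evolution in continuous time.
For energies with standard growth, homogenization commutes with globally minimizing evolutions \cite{GP}.
Toughening is also known for cracks driven by a local propagation criterion \cite{HHBB,N}, which is a different mechanism.

We find the optimal bounds among all periodic microstructures. After $N$ successive loads the energy is at
most $N$, and suitable microstructures come arbitrarily close to this value. In particular $1/2+1/\sqrt2$ is
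replaced by $2-\eta$, for any $\eta>0$. We then consider time-continuous evolutions, starting from the unloaded and
unbroken body. If a displacement $t$ is imposed across a strip of width $\delta$, the energy is a concave
function of $t^2$, and for $t^2\ge\delta$ it is at most
\[
1+\log(t^2/\delta).
\]
We prove that this curve is reproduced, with any accuracy and on any bounded range of loads, by \emph{all} the
evolutions of a suitable composite. The same holds for every other energy curve that satisfies the elementary necessary
conditions and is purely elastic up to $t^2=\delta$.

Our inclusions form tall staircases. The horizontal treads are so soft that they carry almost no load.
Each vertical riser consists of a ligament of matrix and of thin soft strips of increasing widths.
The ligaments break first, then the strips, one width at a time, and the total length broken in this way
can be as large as we wish. A horizontal crack would finish the process at cost about one. However, it cannot reuse
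the earlier cracks, which are vertical, and the elastic energy available to pay for it always stays below its cost.
The ideas of selecting a path by bridging and freezing it by irreversibility, and of estimating cracks by
projection along fibers, come from \cite{BLZ,B}. The main new difficulty arises in continuous time, at the loads where
two microscopic states have the same energy. There we have to show that the whole specimen switches at once.

\section{Setting of the problem and presentation of the results}

\noindent
Let $Q:=(-1/2,1/2)^2$, and let $SBV^2(Q)$ be the space of the $u\in SBV(Q)$ with $\nabla u\in L^2$ and
$\HH^1(S_u)<+\infty$. A \emph{crack} is a rectifiable subset of $Q$ of finite length. Inclusions between cracks
are meant up to $\HH^1$-null sets. We use precise representatives. If $S_u\subset K$, then $u$ is absolutely
continuous on almost every horizontal or vertical segment that misses $K$, and its derivative is the
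corresponding component of $\nabla u$ \cite[Theorems 3.107 and 3.108]{AFP}.

A \emph{microstructure} is a connected open Lipschitz set $P\subset\R^2$ that is periodic with respect to a
rectangular lattice. For $\e\in(0,1)$ let $a_\e:=1$ on the matrix $\e P$ and $a_\e:=\e$ elsewhere, and set
\[
W(u):=\int_Q a_\e|\nabla u|^2\dx,\qquad \E(u,K):=W(u)+\HH^1(K\cup S_u).
\]
Thus $F_\e(u):=\E(u,\emptyset)$ is the functional of \cite{BLZ,B}. As in \cite{B}, for $\delta\in(0,1)$ the
load $t$ is imposed through the class
\[
\A_\delta(t):=\{u\in SBV^2(Q)\colon u=0\text{ for }x_2<-\delta/2,\ u=t\text{ for }x_2>\delta/2\}.
\]
We put $\varphi_\delta(x):=((x_2/\delta+1/2)\vee0)\wedge1$.

A \emph{quasistatic evolution} is a family $(u(t),K(t))_{t\ge0}$ with $K(0)=\emptyset$, $K(t)$ increasing,
$u(t)\in\A_\delta(t)$ and $S_{u(t)}\subset K(t)$, such that
\begin{gather}
\E(u(t),K(t))\le\E(v,K(t))\quad\text{for every }v\in\A_\delta(t),\label{stab}\\
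\E(u(t),K(t))=2\int_0^t\!\int_Q a_\e\nabla u(s)\cdot\nabla\varphi_\delta\dx\,\mathrm ds.\label{bal}
\end{gather}
For existence see \cite{FL,DFT,GP}. Our statements apply to every evolution. It is convenient to use
$\tau=t^2$ as the loading parameter, and to write
\[
E(\tau):=\E(u(t),K(t)),\qquad \cc(\tau):=\inf\{W(v)\colon v\in\A_\delta(1),\ S_v\subset K(t)\}.
\]
Let $\mathcal L_\delta$ be the set of concave nondecreasing functions $h\in C([0,+\infty))$ with $h(0)=0$ and
$h'(\tau)\le\min\{1/\delta,1/\tau\}$ a.e. The upper bounds are elementary.

\begin{theorem}\label{upper}
Let $P$, $\e$ and $\delta$ be arbitrary.
\begin{itemize}
\item[(i)] If $K_0=\emptyset$, $u_j$ minimizes $\E(\cdot,K_{j-1})$ in $\A_\delta(t_j)$, and
$K_j=K_{j-1}\cup S_{u_j}$, then $\E(u_N,K_{N-1})\le N$.
\item[(ii)] Along a quasistatic evolution $\cc$ is nonincreasing, $E(\tau)=\int_0^\tau\cc$, and $E\in\mathcal L_\delta$.
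\end{itemize}
\end{theorem}
\begin{proof}
Comparison with $t_j\chi_{\{x_2>0\}}$ gives $\E(u_j,K_{j-1})\le\HH^1(K_{j-1})+1$, whence (i).
In (ii), $\cc$ is nonincreasing because the crack grows. By \eqref{stab}, $W(u(t))=t^2\cc(t^2)$.
The Euler equation tested with $u(t)-t\varphi_\delta$ gives
$\int_Qa_\e\nabla u(t)\cdot\nabla\varphi_\delta\dx=t\,\cc(t^2)$, so \eqref{bal} reads $E(\tau)=\int_0^\tau\cc$.
Finally $\cc\le W(\varphi_\delta)\le1/\delta$, and \eqref{stab} with $v=t\chi_{\{x_2>0\}}$ gives $\tau\cc(\tau)\le1$.
\end{proof}

\medskip
We now describe our microstructures. They depend on integers $n,N\ge1$, on lengths $\ell_1,\dots,\ell_N>0$,
on widths $0=w_1<w_2<\dots<w_N$, and on a large integer $k$. Set
\[
b:=n+1,\qquad\kappa:=n/b,\qquad D_j:=\ell_1+\dots+\ell_j,\qquad D_0:=0,\qquad H:=D_N/\kappa.
\]
For $i=1,\dots,n$ divide $((i-1)H,iH)$, starting from below, into intervals $Y_{i,1},\dots,Y_{i,N}$ with
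$|Y_{i,l}|=\ell_l/\kappa$. Consider the rectangles (see Figure \ref{fig})
\begin{align*}
R_{i,l}&:=[i,i+w_l/k^2]\times\overline{Y_{i,l}}&&(1\le i\le n,\ 2\le l\le N),\\
B_i&:=[i,i+1]\times[iH,iH+1/k]&&(0\le i\le n).
\end{align*}
Reflect their union in the vertical axis, and repeat the result with horizontal period $2b$ and vertical
period $k$. Call $\Sigma_k$ the set so obtained, and put $P_k:=\R^2\setminus k^2\Sigma_k$. For large $k$ the
components of $\Sigma_k$ are bounded polygons, and $P_k$ is a microstructure.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.95]
\fill[blue!12] (2,-0.5) rectangle (3,2.4);
\fill[blue!12] (1,1.2) rectangle (2,4.2);
\draw[dashed] (0,-0.5)--(0,4.2) (4,-0.5)--(4,4.2);
\foreach \i in {0,1,2,3}{\fill[gray] (\i,1.2*\i) rectangle (\i+1,1.2*\i+0.14);}
\foreach \i in {1,2,3}{
\draw[red,thick] (\i,1.2*\i-1.2)--(\i,1.2*\i-0.8);
\fill[gray] (\i,1.2*\i-0.8) rectangle (\i+0.04,1.2*\i-0.4);
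\fill[gray] (\i,1.2*\i-0.4) rectangle (\i+0.09,1.2*\i);}
\node at (2.5,0.3) {$Z_2$};
\end{tikzpicture}
\caption{One staircase for $n=N=3$. The inclusions are gray, the segments $\{i\}\times Y_{i,1}$ are red,
and one channel is blue.}
\label{fig}
\end{figure}

From now on the data $n,N,\ell_l,w_l$ are fixed, $k\to\infty$, and
\begin{equation}\label{regime}
\delta_k\to\delta\in[0,1),\qquad k^3\e_k/\delta_k\to0.
\end{equation}
The energies refer to $P_k$ and $\e_k$. We write $\hat P_k:=\e_kP_k$, $\varphi_k:=\varphi_{\delta_k}$ and
$\lambda:=k^2\e_k$. In the \emph{microscopic variable} $y=x/\lambda$ the inclusions are exactly $\Sigma_k$.

A \emph{column} is a set $(mb\lambda,(m+1)b\lambda)\times(-1/2,1/2)\subset Q$ with $m\in\Z$. After a translation
and possibly a reflection, it is described by $0<y_1<b$. For a column $C$ we use the quantities per unit width
\[
L_C(K):=\frac{\HH^1(K\cap C)}{b\lambda},\qquad W_C(v):=\frac1{b\lambda}\int_Ca_{\e_k}|\nabla v|^2\dx.
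\]
In the variable $y$, lengths enter $L_C$ with the factor $1/b$, and Dirichlet integrals over the inclusions enter
$W_C$ with the factor $1/(bk^2)$.

Let $M:=b(D_N+1)$. For $r\in\Z$, the $r$-th \emph{band} is $\{-M-1<y_2-rk<nH+M+2\}$. Let $\Omega_k\subset\hat P_k$
be the part of $Q$ outside the bands, so that $|Q\setminus\Omega_k|=O(1/k)$. In a given column each band contains
$n$ disjoint \emph{channels}. For $r=0$ they are
\[
Z_i:=\bigl((i,i+1)\times(-M-1,iH)\bigr)\cup\bigl(\{i\}\times((i-1)H,iH)\bigr)
\cup\bigl((i-1,i)\times((i-1)H,nH+M+2)\bigr).
\]
The \emph{fibers of class} $l$ of $Z_i$ are the segments $(i-1,i+1)\times\{y_2\}$ with $y_2\in Y_{i,l}$.
Sets of fibers are measured by their heights $y_2$.

Let $C_k$ be columns. We say that cracks $K_k$ are \emph{of type $j$ in $C_k$} if $L_{C_k}(K_k)\to D_j$ and, when
$j\ge1$, there is a band in which the measure of the fibers of classes $l\le j$ that miss $K_k$ tends to zero.
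We call it the \emph{main band}. These fibers account for all the length of $K_k$. Hence
$\int_{K_k}|\nu_1|\,\mathrm d\HH^1$ and $\HH^1(K_k)$, computed in the column and in the variable $y$, have the same limit,
where $\nu$ is the normal to $K_k$. It follows that
\begin{equation}\label{vertical}
\begin{gathered}
\text{the length of $K_k\cap C_k$ outside these fibers tends to zero,}\\
\text{and so does the measure of the projection of $K_k\cap C_k$ on the $y_1$-axis.}
\end{gathered}
\end{equation}
We say that $(K_k)$ is \emph{of type $j$} if $\HH^1(K_k)\to D_j$ and there are families $\C_k$ of columns, with total
width tending to one, such that $K_k$ is of type $j$ in $C_k$ for every choice of $C_k\in\C_k$. Note that a limit
relation that holds for every such choice holds uniformly on $\C_k$.

\medskip
We shall compare a column with a finite system of springs. A \emph{state} is either a set
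$I\subset\{1,\dots,N\}$ containing $1$, which lists the broken classes, or the symbol $*$, which stands for a horizontal cut. Put
\[
D_I:=\sum_{l\in I}\ell_l,\qquad\gamma_I:=\sum_{l\notin I}\frac{\ell_l}{w_l},\qquad D_*:=\kappa,\qquad\gamma_*:=0.
\]
A \emph{configuration over} $j$ is a list of states $X=(I_1,\dots,I_p)$. If $j\ge1$, we require that $p\ge1$ and that
either $I_1=*$ or $I_1\supset\{1,\dots,j\}$. Its length $D(X)$ is $\sum_aD_{I_a}$, increased by $D_j$ when $I_1=*$.
With $1/0=\infty$ and $1/\infty=0$, set
\[
c(X):=\Bigl(\delta+\sum_a\frac1{\gamma_{I_a}}\Bigr)^{-1},\qquad h_X(\tau):=D(X)+\tau c(X),\qquad
m_j(\tau):=\min_{X\text{ over }j}h_X(\tau).
\]
Only finitely many configurations lie below a given energy, and the list $(*)$ shows that $m_j\le D_j+\kappa$.
We denote by $[j]$ the list with the single entry $\{1,\dots,j\}$, and by $[0]$ the empty list. The corresponding
quantities are $\gamma_j$ (for $j\ge1$), $c_j$ and $h_j$. Thus $c_0=1/\delta$ and
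\begin{equation}\label{series}
c_j=(1-\delta c_j)\gamma_j,\qquad c_j=\delta c_j^2+(1-\delta c_j)^2\gamma_j\qquad(j\ge1).
\end{equation}
When $\delta>0$ we also use the profiles
$V_{\sigma,\hat x}(x_2):=\sigma\delta\varphi_\delta+(1-\sigma\delta)\chi_{\{x_2>\hat x\}}$, for $|\hat x|\le\delta/2$.

The next two results concern sequences such that
\begin{equation}\label{pair}
K_k\supset K_k^0,\qquad v_k\in\A_{\delta_k}(1),\qquad0\le v_k\le1,\qquad S_{v_k}\subset K_k.
\end{equation}
Below, $\EE$ denotes expectation. Probability only serves to record averages over channels.

\begin{lemma}\label{column}
Assume \eqref{pair}, with $K_k^0$ of type $j$ in $C_k$. Suppose that $L_{C_k}(K_k)\to D<D_j+\kappa$ and
$W_{C_k}(v_k)\to c<+\infty$. Then, along a subsequence, there is a random configuration $X=(I_1,\dots,I_p)$ over $j$,
with $p$ fixed and independent entries, for which $\sigma:=(\delta+\sum_a1/\EE\gamma_{I_a})^{-1}$ is finite, the limits
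\[
d:=\lim_kL_{C_k}(K_k\cap\Omega_k),\qquad
\rho:=\lim_k\frac1{b\lambda}\int_{C_k\cap\hat P_k}|\nabla v_k-\sigma\delta_k\nabla\varphi_k|^2\dx
\]
exist, and the following properties hold.
\begin{itemize}
\item[(i)] $D\ge\EE D(X)+d$, \ $c\ge\sigma+\rho$, \ and \ $\sigma\ge\EE c(X)$.
\item[(ii)] If $\delta>0$ and $p\le1$, the horizontal averages of $v_k$ over $C_k$ converge in $L^1(-1/2,1/2)$ to a
function $V$ with $\|V-V_{\sigma,\hat x}\|_\infty\le2\sqrt\rho$ for some $\hat x$.
\item[(iii)] If $X=[j']$ almost surely, with $j'\ge1$, $D=D_{j'}$ and $\rho=0$, then $K_k$ is of type $j'$ in $C_k$.
If moreover $j'<N$, the rectangles $R_{i,j'+1}$ of its main band contribute at least
$(1-\delta c_{j'})^2\ell_{j'+1}/w_{j'+1}-o(1)$ to $W_{C_k}(v_k)$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{On the microscopic scale the matrix is almost rigid, so the bands act in series and the channels of a band act in parallel.}
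We work in the variable $y$, extend $v=v_k$ by $0$ and $1$ to $(0,b)\times\R$, and pass to subsequences without notice.
For large $k$ the length of $K_k$ in the column is less than $M$. The Dirichlet integral of $v$ over the matrix is $O(\lambda)$.
Let $e_r$ be the part of this integral in the $r$-th band. Since $O(1/(\lambda k))$ bands meet $Q$,
\begin{equation}\label{sumer}
\sum_r\sqrt{e_r}=O(k^{-1/2}).
\end{equation}

\medskip\noindent\textbf{Step 1: between the bands.}
Choose heights $y_r^-\in rk+(-M-1,0)$ and $y_r^+\in rk+nH+(1,M+2)$ such that the two horizontal lines miss $K_k$ and
$\int_0^b|\nabla v|^2\dy_1\le e_r$ on each of them. This is possible because in both intervals the lines missing $K_k$
have measure at least one. On these lines $v$ differs from its mean values $v_r^\pm$ by at most $\sqrt{be_r}$.

The strip $T_r:=(0,b)\times(y_r^+,y_{r+1}^-)$ lies in the matrix. Let $d_r$ be the length of $K_k$ in $T_r$, let $e_r'$
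be the Dirichlet integral over $T_r$, and let $G_r\subset(0,b)$ be the set of abscissae of the vertical segments of $T_r$
that miss $K_k$. By \eqref{vertical} for $K_k^0$, and since $b(D-D_j)<n$, we have $|G_r|\ge1$. Therefore
\[
\Bigl\|\frac{\chi_{G_r}}{|G_r|}-\frac1b\Bigr\|_{L^2(0,b)}^2=\frac1{|G_r|}-\frac1b\le d_r.
\]
Integrating $\partial_2v$ along these segments and averaging over $G_r$, we obtain
\begin{equation}\label{slab}
\Bigl|v_{r+1}^--v_r^+-\frac1b\int_{T_r}\partial_2v\dy\Bigr|\le\sqrt{be_r}+\sqrt{be_{r+1}}+\sqrt{kd_re_r'}.
\end{equation}
The sum over $r$ of the right-hand sides is $O(k^{-1/2})+O(\sqrt{k\lambda})$, which tends to zero by \eqref{regime}.

\medskip\noindent\textbf{Step 2: across a channel.}
Consider a channel $Z_i$ of the $r$-th band, translated to $r=0$. Suppose that the projection of $K_k\cap Z_i$ on the
$y_1$-axis has measure at most $1-\theta$, for a fixed $\theta>0$. For large $k$ we can then find two vertical segments in the
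matrix that miss $K_k$, and along which $\int|\nabla v|^2\dy_2\le2e_r/\theta$. The first has abscissa in
$(i+w_N/k^2,i+1)$ and joins the heights $y_r^-$ and $iH$. The second has abscissa in $(i-1,i)$ and joins the heights
$(i-1)H+1/k$ and $y_r^+$. On them $v$ differs from $v_r^-$ and $v_r^+$, respectively, by at most $C_\theta\sqrt{e_r}$.

Let $U_l$ be the set of heights $y_2>(i-1)H+1/k$ of the fibers of class $l$ that miss $K_k$. Each such fiber joins the
two segments, and meets no inclusion other than $R_{i,l}$. We integrate along it, apply the Cauchy--Schwarz inequality, and
take the norm in $L^2(U_l)$. This gives
\begin{equation}\label{chan}
|v_r^+-v_r^-|\,|U_l|^{1/2}\le C_\theta\sqrt{e_r}+\Bigl(\frac{w_l}{k^2}\int_{R_{i,l}}|\nabla v|^2\dy\Bigr)^{1/2},
\end{equation}
where the last term is absent for $l=1$.

\medskip\noindent\textbf{Step 3: the limit profile.}
If the length of $K_k$ in the $r$-th band is at most $\frac12\min\{1,\ell_1/\kappa\}$, then \eqref{chan} with $l=1$ gives
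$|v_r^+-v_r^-|\le C\sqrt{e_r}$. By \eqref{sumer} the total contribution of these bands vanishes. The number of the other
bands is bounded, so we may assume that it is constant, and that for each of them $v_r^+-v_r^-$ and the macroscopic height
converge. Among them we keep those for which the first limit is nonzero and, if $j\ge1$, the main band of $K_k^0$, which we
list first. We label the bands kept by $a=1,\dots,p$, and call the two limits $J_a$ and $\hat x_a$.
If $J_a\ne0$, then $|\hat x_a|\le\delta/2$.

In the macroscopic variable, let $\xi_k(x_2)$ be the horizontal average of $\chi_{\hat P_k}\partial_2v_k$ over $C_k$.
It converges weakly in $L^2$ to some $\xi$ that vanishes for $|x_2|>\delta/2$, and the bands contribute $o(1)$ to
$\int|\xi_k|$. Summing \eqref{slab}, we find that, uniformly in $r$, $v_r^+$ equals the integral of $\xi_k$ up to
$\lambda y_r^+$, plus the $J_a$ of the bands lying below that height, plus $o(1)$. In particular
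\begin{equation}\label{total}
\int\xi+\sum_aJ_a=1.
\end{equation}
So $p\ge1$ when $\delta=0$. In $T_r$ the horizontal averages of $v$ differ from $v_r^+$ by at most
$\frac1b(d_r+\int_{T_r}|\partial_2v|\dy)$. These errors have bounded sum, and the macroscopic thickness of $T_r$ is at most
$\lambda k$. Hence the horizontal averages converge in $L^1$ to
\begin{equation}\label{profile}
V(x_2)=\int_{-1/2}^{x_2}\xi+\sum_aJ_a\chi_{\{x_2>\hat x_a\}}.
\end{equation}

\medskip\noindent\textbf{Step 4: the configuration.}
Fix one of the $p$ bands. Call a channel \emph{severed} if the measure of the projection of $K_k\cap Z_i$ on the $y_1$-axis has limit at
least one. For any other channel, let $f_l$ be the limit of the fraction of its fibers of class $l$ that meet $K_k$.
In the main band $f_l=1$ for $l\le j$. In the other bands $J_a\neq0$, so \eqref{chan} forces $f_1=1$.

Define $I_a$ by choosing one of the $n$ channels uniformly at random. If it is severed, let $I_a=*$. Otherwise let $I_a$
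contain each $l$ with probability $f_l$. We do this independently for the different bands.

In the limit, a severed channel contributes at least $1/b=\kappa/n$ to $L_{C_k}(K_k)$. In the main band it contributes at
least $(D_j+\kappa)/n$. Indeed, $K_k^0$ contributes $D_j/n$ and has vanishing projection by \eqref{vertical}.
A channel that is not severed contributes at least $\frac1n\sum_lf_l\ell_l$. The channels are disjoint and do not meet
$\Omega_k$, so $D\ge\EE D(X)+d$.

By \eqref{chan}, in a channel that is not severed the rectangle $R_{i,l}$ contributes at least
\begin{equation}\label{rect}
\frac1nJ_a^2(1-f_l)\frac{\ell_l}{w_l}-o(1)
\end{equation}
to $W_{C_k}(v_k)$. Thus the inclusions contribute in the limit at least $\sum_ag_aJ_a^2$, where $g_a:=\EE\gamma_{I_a}$.
Expanding the square in the definition of $\rho$, we see that the matrix contributes $\rho+2\sigma\int\xi-\sigma^2\delta$.
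If $\sigma=0$, this already gives $c\ge\sigma+\rho$. If $\sigma>0$, we use $g_aJ_a^2\ge2\sigma J_a-\sigma^2/g_a$ and \eqref{total}:
\[
c\ge\rho+2\sigma-\sigma^2\Bigl(\delta+\sum_a\frac1{g_a}\Bigr)=\rho+\sigma.
\]
The function $(\delta+\sum_a1/g_a)^{-1}$ is concave in each variable, so Jensen's inequality completes the proof of (i).

By lower semicontinuity, $\|\xi-\sigma\chi_{(-\delta/2,\delta/2)}\|_{L^2}^2\le\rho$. Together with \eqref{total} and
\eqref{profile}, this gives (ii). In the situation of (iii) no channel of the band is severed, $f_l=1$ for $l\le j'$,
$f_l=0$ for $l>j'$, and $J_1=1-\delta c_{j'}$. The conclusion follows from \eqref{rect}.
\end{proof}

We say that a sequence $(K_k)$ of type $j<N$ is \emph{extendable} if there are $\tilde v_k\in\A_{\delta_k}(1)$ with
\begin{equation}\label{ext}
\limsup_kW(\tilde v_k)\le c_{j+1},\qquad\limsup_k\HH^1(S_{\tilde v_k}\setminus K_k)\le\ell_{j+1}.
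\end{equation}
The following theorem describes a single loading step.

\begin{theorem}\label{step}
The empty crack is of type $0$ and extendable. If $(K_k^0)$ is of type $j$, \eqref{pair} holds and $\tau>0$, then
\[
\liminf_k\bigl(\HH^1(K_k)+\tau W(v_k)\bigr)\ge m_j(\tau).
\]
Suppose in addition that the upper limit is at most $m_j(\tau)$, and that $[j']$, with $j'\ge1$, is the only configuration
over $j$ attaining $m_j(\tau)$. Then $(K_k)$ is of type $j'$, and it is extendable if $j'<N$.
\end{theorem}
\begin{proof}
\textbf{Step 1: the type.}
Let $\C_k$ be the families associated with $(K_k^0)$, and let $E_C:=L_C(K_k)+\tau W_C(v_k)$. For every choice of $C_k\in\C_k$ we
have $\liminf_kE_{C_k}\ge m_j(\tau)$. This follows from Lemma \ref{column}(i), and it is trivial along subsequences to which the
lemma does not apply. Summing over $\C_k$ gives the lower bound.

Under the additional assumptions, Chebyshev's inequality provides subfamilies $\C_k'$, with total width tending to one, on
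which $E_C\to m_j(\tau)$ uniformly. The rest of $Q$ carries vanishing energy. Since $m_j(\tau)<D_j+\kappa$, the lemma applies
to any $C_k\in\C_k'$, and all the inequalities in (i) must be equalities. So $X=[j']$ almost surely, $d=\rho=0$, $D=D_{j'}$ and
$c=c_{j'}$. By (iii), $(K_k)$ is of type $j'$. Moreover
\begin{equation}\label{strong}
W(v_k)\to c_{j'},\qquad\int_{Q\cap\hat P_k}|\nabla v_k-c_{j'}\delta_k\nabla\varphi_k|^2\dx\to0.
\end{equation}

\medskip\noindent\textbf{Step 2: extendability.}
We include the empty crack as the case $j'=0$. It suffices to find $z_k\in\A_{\delta_k}(1)$ such that
\[
\int_{Q\cap\hat P_k}|\nabla z_k|^2\dx\to0,\qquad\limsup_kW(z_k)\le\gamma_{j'+1},\qquad
\limsup_k\HH^1(S_{z_k}\setminus K_k)\le\ell_{j'+1}.
\]
Indeed, by \eqref{series} the functions $\tilde v_k:=\delta_kc_{j'+1}\varphi_k+(1-\delta_kc_{j'+1})z_k$ then satisfy \eqref{ext}.

Let $j'=0$. In the band $r=0$ consider the polygonal line formed by the segments $[i,i+1]\times\{iH\}$ and
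$\{i\}\times[(i-1)H,iH]$ and by their reflected and periodic copies. Outside the inclusions of this band, let $z_k$ be $1$ above
the line and $0$ below it. In $R_{i,l}$ let it decrease affinely in $y_1$ from $1$ to $0$, and in $B_i$ let it increase affinely in
$y_2$ from $0$ to $1$. Define it by symmetry in the copies. Then $W(z_k)=\gamma_1+o(1)$. The jump set is contained in the segments
$\{i\}\times Y_{i,1}$, the short sides of the rectangles, and their copies, so its length is at most $\ell_1+o(1)$.

Let $j'\ge1$. We start from $z:=(v_k-\delta_kc_{j'}\varphi_k)/(1-\delta_kc_{j'})$. By \eqref{strong} and \eqref{series}, its energy
in the matrix vanishes and $W(z)\to\gamma_{j'}$. Consider the rectangles $R_{i,j'+1}$ of the main bands of the columns in $\C_k'$.
By Lemma \ref{column}(iii) they carry at least $\ell_{j'+1}/w_{j'+1}-o(1)$ of this energy. In each of them replace $z(y_1,y_2)$ by
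$z(2i-y_1,y_2)$, and call the result $z_k$. The boundary conditions are preserved. The reflected values come from the matrix, so
their energy vanishes, and $W(z_k)\le\gamma_{j'+1}+o(1)$. No jump is created along the left sides of the rectangles. The other
sides have total length $\ell_{j'+1}+o(1)$. The reflected jumps have vanishing total length, by \eqref{vertical}.
\end{proof}

We can now treat finitely many loads. As in \cite{B}, one microstructure works for all small $\delta$.

\begin{theorem}\label{discrete}
Given $N\ge2$ and $\eta>0$, there are a microstructure $P$, loads $0<t_1<\dots<t_N$ and numbers $\omega,\delta_0>0$ with the following
property. Let $\delta\le\delta_0$, and let $\e$ be small enough in terms of $\delta$. Set $K_0:=\emptyset$. For $j=1,\dots,N-1$ let
$u_j$ minimize $\E(\cdot,K_{j-1})$ in $\A_\delta(t_j)$ up to an error $\omega$, and set $K_j:=K_{j-1}\cup S_{u_j}$. Then
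\[
\E(v,K_{N-1})\ge N-\eta\qquad\text{for every }t\ge t_N\text{ and }v\in\A_\delta(t).
\]
The first load $t_1$ can be taken as small as we wish.
\end{theorem}
\begin{proof}
Choose $\beta\in(1/2,1)$ with $N\beta>N-\eta$, then $n$ with $\kappa>\beta$, and then $\Lambda>2/(\kappa-\beta)$. In particular $\Lambda>4$. Set
\[
\ell_l:=\beta,\qquad w_l:=\Lambda^{2l}\ \ (l\ge2),\qquad t_j^2:=\Lambda^{2j+1}\ \ (j\ge2),\qquad0<t_1^2\le\Lambda^3.
\]
We claim that, when the limit in \eqref{regime} is $\delta=0$, the only configuration over $j-1$ attaining $m_{j-1}(t_j^2)$ is $[j]$.
Since $t_j^2\gamma_j\le2/\Lambda$, its energy is less than $D_{j-1}+\kappa$. This rules out the configurations that contain $*$, and those of
length at least $D_{j-1}+2\beta$. For $j=1$ the only other candidate is $[0]$, which has infinite energy. For $j\ge2$ the other candidates are
\[
[j-1],\qquad(\{1,\dots,j-1,l\})\ \text{ with }l>j,\qquad(\{1,\dots,j-1\},\{1\}).
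\]
All of them have $c(X)\ge\beta/(2w_j)$, hence energy at least $D_{j-1}+\beta\Lambda/2>D_{j-1}+1$. The claim is proved.

Suppose that, for every large $k$, the statement fails for $P=P_k$ and $\omega=\delta_0=1/k$. We obtain counterexamples with
$\delta_k\le1/k$ and $\e_k\le\delta_k/k^4$, so \eqref{regime} holds with $\delta=0$. Assume that the cracks after $j-1$ loads are of type
$j-1$ and extendable, where $j\le N-1$. Comparison with $t_j\tilde v_k$ gives $\E(u_j,K_{j-1})\le h_j(t_j^2)+o(1)$. Theorem \ref{step}, applied
to the truncation of $u_j/t_j$, shows that the cracks after $j$ loads are of type $j$ and extendable. By induction this holds for $j=N-1$.
Finally we apply the lower bound of Theorem \ref{step} to the truncation of $v/t$, with $\tau=t_N^2\le t^2$. We get
$\E(v,K_{N-1})\ge m_{N-1}(t_N^2)-o(1)=N\beta-o(1)$, a contradiction.
\end{proof}

\begin{remark}\label{compare}\rm
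In \cite{B} the first sequence is a recovery sequence for a minimizer in $\A_\delta(t_1)$ of a $\Gamma$-limit of $(F_\e)$. The second is any
sequence that converges in $L^1$ to $t\chi_{\{x_2>\hat x\}}$, $|\hat x|\le\delta/2$, and whose jump sets contain those of the first.
The proof above covers this formulation. Truncate both sequences, and join them to their limits by a fixed cut-off in
$\{\delta/2<|x_2|<\delta\}$. The new functions satisfy the boundary conditions with $2\delta$ in place of $\delta$. Their jump sets are not larger,
and asymptotically neither are their elastic energies. The only property of $u_1$ that we used is that its energy exceeds that of the explicit
competitor $t_1\tilde v_k$ by at most $\omega$, and a recovery sequence of a minimizer has this property for small $\e$. So the second sequence
has $\liminf F_\e\ge2-\eta$ for all $t\ge t_2$.

The size of the periodicity cell is only a normalization. If $2b$ divides $k$, then $P:=k^{-3}P_k$ is $\Z^2$-periodic. The change of variables
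$x\mapsto k^{-3}x$, $u\mapsto k^{-3/2}u$ turns our functional into the one for $P$, and preserves energies per unit width. The proofs of
Theorems \ref{step} and \ref{discrete} work per unit width, and apply unchanged to the square of side $k^3$. Hence Theorem \ref{discrete} also
holds on $Q$ with a $\Z^2$-periodic microstructure.
\end{remark}

\medskip
We turn to continuous time, with $\delta_k=\delta>0$ fixed. Let $h$ be concave and piecewise affine on $[0,+\infty)$, with $h(0)=0$, slopes
$1/\delta=c_0>c_1>\dots>c_N=0$, and corners $0<\tau_1<\dots<\tau_N$. We call $h$ \emph{admissible} if
\begin{equation}\label{adm}
\beta:=\tau_1c_0<1\qquad\text{and}\qquad\tau_jc_{j-1}<\beta\quad\text{for }2\le j\le N.
\end{equation}
Take any $n$ with $\kappa>\beta$, and set
\begin{equation}\label{data}
\ell_l:=\tau_l(c_{l-1}-c_l),\qquad w_l:=\tau_l(1-\delta c_{l-1})(1-\delta c_l).
\end{equation}
Then $0=w_1<\dots<w_N$, and for $l\ge2$
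\[
\frac{\ell_l}{w_l}=\frac{c_{l-1}}{1-\delta c_{l-1}}-\frac{c_l}{1-\delta c_l}.
\]
So the slopes $c_j$ are the numbers in \eqref{series}, and $h=\min_jh_j$.

\begin{theorem}\label{continuous}
Let $h$ be admissible, let $P_k$ be built from \eqref{data}, and let $k^3\e_k\to0$. For any choice of quasistatic evolutions for $P_k$ and $\e_k$,
their energies $E_k$ converge to $h$ locally uniformly on $[0,+\infty)$.
\end{theorem}
\begin{proof}
\emph{At a corner of $h$ two configurations have the same energy. The elasticity of the matrix penalizes a mixture of the two inside a column,
and it also prevents different columns from making different choices.}

We write $K_k(\tau)$ for the crack at load $t=\sqrt\tau$, and put $\tau_0:=0$, $\tau_{N+1}:=+\infty$. We prove the following by induction on $j$.
\begin{itemize}
\item[$(H_j)$] $\limsup_k\cc_k(\tau)\le c_j$ for all $\tau>\tau_j$. Moreover there is $s_j\in[\tau_j,\tau_{j+1})$ such that
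$E_k(s_j)\to h(s_j)$, and $(K_k(s_j))$ is of type $j$ and, if $j<N$, extendable.
\end{itemize}
This is enough. Indeed, it gives $\limsup_k\cc_k\le h'$ a.e.\ and $\int_0^{s_N}\cc_k\to\int_0^{s_N}h'$. Since $0\le\cc_k\le1/\delta$, it follows that
$\cc_k\to h'$ in $L^1(0,T)$ for every $T$.

Statement $(H_0)$ holds with $s_0=0$. Assume $(H_j)$ for some $j<N$, and set $\tau_*:=\tau_{j+1}$, $h_*:=h(\tau_*)$. By Theorem \ref{upper},
\begin{equation}\label{above}
\limsup_kE_k(\tau)\le h_j(\tau)\qquad\text{for }\tau\ge s_j.
\end{equation}

\medskip\noindent\textbf{Step 1: the optimal configurations.}
We show that $h_X(\tau_*)>h_*$ for every configuration $X$ over $j$ other than $[j]$ and $[j+1]$.

If $X$ contains $*$, then $D(X)\ge D_j+\kappa>D_j+\tau_*c_j=h_*$.

Next let $X=(I)$ with $I\neq*$. Let $G$ be the piecewise affine function with $G(D_l)=\gamma_l$ for $1\le l\le N$. Since the widths increase,
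$\gamma_I\ge G(D_I)$, with equality only if $I$ is an initial segment. The function $s\mapsto s+\tau G(s)/(1+\delta G(s))$ is concave on each
$[D_l,D_{l+1}]$. Hence
\begin{equation}\label{single}
h_{(I)}(\tau)\ge h(\tau)\qquad\text{for every }\tau>0,
\end{equation}
and the inequality is strict unless $I$ is an initial segment. At $\tau_*$ only $h_j$ and $h_{j+1}$ touch $h$, so the claim holds in this case.

Finally let $X$ have $p\ge2$ entries, none equal to $*$. Remove the last entry $I$, obtaining $X'$. By \eqref{adm},
$\tau_*c(X')\le\tau_*c_{\max\{j,1\}}<\beta$. Therefore
\[
\tau_*\bigl(c(X')-c(X)\bigr)<\frac{\beta}{1+\delta\gamma_I}\le D_I.
\]
The first inequality holds because, if $c(X')>0$, then $c(X')-c(X)=c(X')/(1+\gamma_I/c(X'))$ and $1/c(X')\ge\delta$. The second is \eqref{single}
at $\tau=\tau_1$. So each removal strictly lowers the energy, and \eqref{single} gives $h_X(\tau_*)>h_*$.

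\medskip\noindent\textbf{Step 2: mixtures in one column.}
Fix $\mu>0$ such that all the configurations considered in Step 1 have energy at least $h_*+3\mu$ at $\tau_*$. In particular
$D_j+\kappa\ge h_*+3\mu$. For a random configuration as in Lemma \ref{column}, let $\alpha$ and $\alpha'$ be the probabilities of $[j]$ and $[j+1]$.
If $\alpha\alpha'>0$, then $p=1$ and $j\ge1$. In that case the variance of $\gamma_{I_1}$ is at least $\alpha\alpha'(\gamma_j-\gamma_{j+1})^2$, and
$g\mapsto g/(1+\delta g)$ is uniformly concave on $[0,\gamma_1]$. After reducing $\mu$, we therefore always have
\[
\tfrac12\tau_*\bigl(\sigma-\EE c(X)\bigr)\ge2\mu\alpha\alpha'.
\]
Let $0<\vartheta\le\min\{\tau_*/2,\mu\delta/4\}$ and $\tau_\pm:=\tau_*\pm\vartheta$. On $[\tau_-,\tau_+]$ each $h_X$ differs from $h_X(\tau_*)$ by at most
$\vartheta/\delta\le\mu/4$. For $\tau$ in this interval, Lemma \ref{column}(i) gives
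\begin{equation}\label{mix}
D+\tau c\ge\alpha h_j(\tau)+\alpha'h_{j+1}(\tau)+(1-\alpha-\alpha')(h_*+2\mu)+2\mu\alpha\alpha'+d+\tau\rho.
\end{equation}
Consequently
\begin{equation}\label{three}
D+\tau c\ge
\begin{cases}
h_j(\tau)+\frac\mu2(1-\alpha)+\tau\rho&\text{if }\alpha\ge1/2,\\
h_{j+1}(\tau)+\frac\mu2(1-\alpha')+\tau\rho&\text{if }\alpha'\ge1/2,\\
\max\{h_j(\tau),h_{j+1}(\tau)\}&\text{otherwise.}
\end{cases}
\end{equation}
In the last case we used $1-\alpha-\alpha'+\alpha\alpha'=(1-\alpha)(1-\alpha')\ge1/4$.

\medskip\noindent\textbf{Step 3: different columns.}
Let $\bar\tau:=\tau_*+\zeta$ with $0<\zeta<\vartheta$. Set $K_k:=K_k(\bar\tau)$ and $K_k^0:=K_k(s_j)$, and let $\C_k$ be the families associated with
$(K_k^0)$. Let $v_k$ be the displacement at $\bar\tau$, divided by the load and truncated to $[0,1]$. Then \eqref{pair} holds and
$W(v_k)=\cc_k(\bar\tau)$. In this step the constants $C_0$ do not depend on $\vartheta$ or $\zeta$.

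For a column $C$ put $E_C(\tau):=L_C(K_k)+\tau W_C(v_k)$ and
\[
\Theta_C:=L_C(K_k\cap\Omega_k)+\frac{\tau_*}{b\lambda}\int_{C\cap\hat P_k}|\partial_1v_k|^2\dx\le E_C(\tau_*).
\]
With $\mu':=\mu/(h_*+\mu)$ we have $E_C(\tau_*)\ge h_*+\mu'\Theta_C-o(1)$, uniformly on $\C_k$. This is immediate if $E_C(\tau_*)\ge h_*+\mu$.
Otherwise Lemma \ref{column} applies, and it follows from \eqref{mix}. We sum over $\C_k$. In the rest of $Q$ we simply bound the terms
in $\Theta$ by the energy. By \eqref{above},
\[
\mu'\Bigl(\HH^1(K_k\cap\Omega_k)+\tau_*\int_{Q\cap\hat P_k}|\partial_1v_k|^2\dx\Bigr)\le E_k(\bar\tau)-h_*+o(1)\le\zeta/\delta+o(1).
\]
Let $\bar v_C$ and $\bar v_{C'}$ be the horizontal averages of $v_k$ over any two columns. Integrating along the horizontal lines of $\Omega_k$, we get
\begin{equation}\label{horiz}
\|\bar v_C-\bar v_{C'}\|_{L^1}\le\int_{\Omega_k}|\partial_1v_k|\dx+\HH^1(K_k\cap\Omega_k)+O(1/k).
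\end{equation}
The right-hand side is at most $C_0\sqrt\zeta+o(1)$.

Given $\eta>0$, define
\[
\C_k^+:=\{C\in\C_k\colon E_C(\tau_+)<h_j(\tau_+)-\eta\},\qquad
\C_k^-:=\{C\in\C_k\colon E_C(\tau_-)<h_{j+1}(\tau_-)-\eta\}.
\]
Lemma \ref{column} applies to any sequence of columns in $\C_k^+$, and only the second case of \eqref{three} can occur. So $p=1$ and
\[
\tfrac\mu2(1-\alpha')+\tau_+\rho\le h_j(\tau_+)-h_{j+1}(\tau_+)\le\vartheta/\delta.
\]
It follows that $|\sigma-c_{j+1}|\le\gamma_1(1-\alpha')\le C_0\vartheta$. By Lemma \ref{column}(ii), the limit profile lies within $C_0\sqrt\vartheta$ of
\[
\mathcal V_{j+1}:=\{V_{c_{j+1},\hat x}\colon|\hat x|\le\delta/2\}.
\]
In the same way, for columns in $\C_k^-$ only the first case of \eqref{three} can occur, and the limit profile lies within $C_0\sqrt\vartheta$ of the
analogous set $\mathcal V_j$. These two sets are compact in $L^1$, and they are disjoint because $c_j\ne c_{j+1}$. We now fix $\vartheta$ so small that
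their distance exceeds $3C_0\sqrt\vartheta$. By \eqref{horiz}, for all large $k$ \emph{one of the families $\C_k^+$ and $\C_k^-$ is empty}.

\medskip\noindent\textbf{Step 4: passing the corner.}
Let $(\bar D,\bar c)$ be a limit point of $(\HH^1(K_k),\cc_k(\bar\tau))$. Summing over $\C_k$ and letting $\eta\to0$, we deduce from Step 3 that
\[
\text{either}\quad\bar D+\tau_+\bar c\ge h_j(\tau_+)\qquad\text{or}\quad\bar D+\tau_-\bar c\ge h_{j+1}(\tau_-).
\]
By \eqref{above} we also have $\bar D+\bar\tau\bar c\le h_j(\bar\tau)$. The first alternative would then give $\bar c\ge c_j$. This is impossible, because
\eqref{stab}, tested with the functions \eqref{ext} for $K_k^0\subset K_k$, yields
\[
\bar\tau\bar c\le\bar\tau c_{j+1}+\ell_{j+1}=\bar\tau c_{j+1}+\tau_*(c_j-c_{j+1})<\bar\tau c_j.
\]
So the second alternative holds, and
\[
(\zeta+\vartheta)\bar c\le h_j(\bar\tau)-h_{j+1}(\tau_-)=\zeta c_j+\vartheta c_{j+1}.
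\]
Since $\cc_k$ is nonincreasing and $\zeta$ is arbitrarily small, $\limsup_k\cc_k(\tau)\le c_{j+1}$ for every $\tau>\tau_*$. With \eqref{above} at $\tau_*$, this gives
$\limsup_kE_k(\tau_+)\le h_{j+1}(\tau_+)$. By Step 2, $[j+1]$ is the only configuration over $j$ attaining $m_j(\tau_+)$. In particular $\tau_+<\tau_{j+2}$.
Theorem \ref{step} now gives $(H_{j+1})$ with $s_{j+1}:=\tau_+$.
\end{proof}

\begin{remark}\label{line}\rm
The energy is spent on a single macroscopic crack. Let $j\ge1$ and $\tau\in(\tau_j,\tau_{j+1})$. The functions $E_k$ are concave, so
$\cc_k(\tau)\to c_j$ and $\HH^1(K_k(\tau))\to D_j$. Thus $K_k(\tau)$ and $K_k(s_j)$ differ by a set of vanishing length. At $s_j$ the right-hand side of
\eqref{horiz} tends to zero, by \eqref{strong} and the definition of type. Along a subsequence, the columns of $\C_k'$ therefore have one and the same limit profile
$V_{c_j,\hat x}$, and their main bands approach the height $\hat x$. Hence the length measure of $K_k(\tau)$ converges weakly to $D_j$ times the length measure of
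$Q\cap\{x_2=\hat x\}$.
\end{remark}

\section{Conclusions}

\noindent
The upper bounds of Theorem \ref{upper} and the constructions of Theorems \ref{discrete} and \ref{continuous} match.

\begin{mtheorem}\
\begin{itemize}
\item[(i)] For every microstructure, the energy after $N$ successive minimizations is at most $N$. For every $N\ge2$ and $\eta>0$ there are a microstructure and
$N$ loads for which it is at least $N-\eta$, for all small $\delta$ and all $\e$ small in terms of $\delta$. In particular, the optimal constant for two loads is $2$.
\item[(ii)] Fix $\delta\in(0,1)$. For every microstructure and every $\e$, the energy of a quasistatic evolution, as a function of $t^2$, belongs to $\mathcal L_\delta$. In particular
\begin{equation}\label{log}
\E(u(t),K(t))\le1+\log(t^2/\delta)\qquad\text{for }t^2\ge\delta.
\end{equation}
Conversely, let $h\in\mathcal L_\delta$ satisfy $h(\delta)=1$, and let $T,\eta>0$. There are a microstructure and $\e_0>0$ such that, for all $\e<\e_0$, every
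quasistatic evolution satisfies
\[
|\E(u(t),K(t))-h(t^2)|\le\eta\qquad\text{for }0\le t^2\le T.
\]
In particular \eqref{log} is sharp, simultaneously for all the loads in any bounded range.
\end{itemize}
\end{mtheorem}
\begin{proof}
Only the converse in (ii) remains to be proved. The condition $h(\delta)=1$ means that $h'=1/\delta$ on $(0,\delta)$. For $q\in(0,1)$ let $r_i:=\delta q^{2-i}$, $i\ge1$.
Let $h^q$ be the continuous function with $h^q(0)=0$ whose slope is $1/\delta$ on $(0,r_1)$, is $q^3h'(r_i^+)$ on $(r_i,r_{i+1})$ as long as $r_i<T$, and is $0$ afterwards.
It is concave, its first corner is $r_1=q\delta$, and $r_{i+1}q^3h'(r_i^+)\le q^2<q$. So it is admissible, with $\beta=q$. As $q\to1$, its slope converges to $h'$
boundedly and a.e.\ on $(0,T)$. Fix $q$ with $|h^q-h|\le\eta/2$ on $[0,T]$, and build $P_k$ from $h^q$. If no $P_k$ had the required property with $\e_0=k^{-4}$, we would
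obtain a sequence of evolutions contradicting Theorem \ref{continuous}.
\end{proof}

The elastic energy never exceeds one, so the length of the crack is at least the total energy minus one. By Remark \ref{line}, this length is the energy dissipated along
one straight macroscopic crack. The effective toughness can thus be arbitrarily large, although the surface density of any $\Gamma$-limit is at most one. In particular, for these
composites homogenization does not commute with time-continuous quasistatic evolution.

The construction also produces explicit effective surface densities. Fix data such that $w_l\gamma_{l-1}<\ell_1<\kappa$ for $2\le l\le N$. As $\delta\to0$, the corners of $\min_jh_j$ satisfy
$\tau_1c_0\to\ell_1$, and $\tau_l\to w_l$, $\tau_lc_{l-1}\to w_l\gamma_{l-1}$ for $l\ge2$. So $\min_jh_j$ is admissible for all small $\delta$. Letting $\e\to0$, then $k\to\infty$, and then
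$\delta\to0$, we find that the energy at a load $t>0$ tends to
\[
g_{\rm eff}(t)=\ell_1+\sum_{l=2}^N\ell_l\min\{t^2/w_l,1\}.
\]
This is a cohesive law with an activation threshold (see \cite{CF} for the evolution of cohesive models with such a threshold). The condition on the data says that
$\sup_tt\,g_{\rm eff}'(t)<2\ell_1$. It puts no bound on $g_{\rm eff}(+\infty)$.

Three questions are not settled here. The microstructure in part (ii) depends on $\delta$, unlike the one in part (i), and we do not know whether a single one works as $\delta\to0$.
Theorem \ref{continuous} realizes many laws with $h(\delta)<1$, but we have not characterized them all. Finally, our results are optimal over the class of microstructures, and they do not
determine the time-continuous law of the particular chessboard studied in \cite{B}.

\end{document}
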